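\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\HP}{\mathbb HP}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the least Morse index of harmonic maps from Hopf--Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when the quaternionic and octonionic Hopf fibrations minimise the Morse index among harmonic maps. We first find the index and nullity of $\bbS^{4n+3}\to\HP^n$ and $\bbS^{15}\to\bbS^8$ for every invariant metric on the domain. We then prove that, when the fibres are short enough, every nonconstant harmonic map $\bbS^7\to\bbS^4$ (resp.\ $\bbS^{15}\to\bbS^8$) has index at least $5$ (resp.\ $9$), with equality only for the Hopf map, up to isometries of the target. For the round $\bbS^7$ the Hopf map, of index $45$, is not a minimiser: there is a smooth harmonic map $\bbS^7\to\bbS^4$ of index $9$.
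\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context}
The Morse index $\Ind(u)$ of a harmonic map $u$ counts the negative eigenvalues of its Jacobi operator. On the round sphere $\bbS^m$, $m\ge3$, a nonconstant harmonic map has index at least $m+1$ \cite{ES95}. For maps $\bbS^{2n+1}\to\mathbb CP^n$, equality singles out the complex Hopf fibration, up to isometries of the domain and holomorphic automorphisms of the target \cite{CWZ}; see also \cite{Riv,Lara,GL,Surkov}.

Lara and Loubeau \cite{LL} studied the Hopf maps $\phi:\bbS^{2k-1}\to\bbS^k$, $k=4,8$, for the Berger metrics
\[
g_t=g_H+t\,g_V,
\]
where $g_H+g_V$ is the splitting of the unit round metric into horizontal and vertical parts. For $0<t\le1$ they showed that the index takes the values $5,13,45$ when $k=4$, and $9,25,153$ when $k=8$. The value $k+1$ occurs for $t\le3/8$ and $t\le7/20$, respectively.

They raise two questions. The first concerns El Soufi's bound $\Ind\ge5$ for maps into $\bbS^4$ whose stress-energy tensor is nonnegative and somewhere positive definite \cite{ES93}: on a squashed sphere, does equality characterise the Hopf map? The second asks for the least index of a nonconstant smooth harmonic map between the round spheres, and in particular whether any such map has smaller index than the Hopf map.

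Two other results are close to these questions. Karpukhin and Stern \cite{KS} construct harmonic maps into $\bbS^k$ of index at most $k+1$, possibly with singularities. Li \cite{Li} improves the bound $m+1$ to $m+2$ for maps $\bbS^m\to\bbS^k$ with $6\le m<k$.

\subsection{Main results}
Theorems~\ref{thm:H} and~\ref{thm:O} extend the index and nullity formulas of \cite{LL} to all fibrations $\bbS^{4n+3}\to\HP^n$ with all $\Sp(n+1)$-invariant metrics, and to the octonionic fibration with all $t>0$.

Our principal result, Theorem~\ref{thm:rigid}, compares the Hopf map with all other harmonic maps. There is $t_0>0$ such that, for $0<t\le t_0$ and $k\in\{4,8\}$, every nonconstant smooth harmonic map $u:(\bbS^{2k-1},g_t)\to\bbS^k$ satisfies
\[
\Ind(u)\ge k+1,\qquad\text{with equality if and only if }u=A\circ\phi,\ A\in\mathrm O(k+1).
\]
No assumption is made on the stress-energy tensor, the energy or the homotopy class. This answers the first question for short fibres, together with its octonionic counterpart. For $k=4$ we show moreover that the index of harmonic maps which do not factor through $\phi$ tends uniformly to infinity as $t\to0$.

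On the round $\bbS^7$ the Hopf map loses this property. Theorem~\ref{thm:example} gives, for each $m\ge5$, a smooth harmonic map $\bbS^m\to\bbS^4$ of index exactly $m+2$. Hence
\[
8\le\min\{\Ind(u):u:\bbS^7\to\bbS^4\text{ smooth, harmonic, nonconstant}\}\le9,
\]
where the Hopf map gave only the upper bound $45$.

Three points remain open. The constant $t_0$ comes from a compactness argument, and we do not know whether the rigidity holds up to $t=3/8$ and $t=7/20$. We expect the minimum above to be $9$, but have not excluded $8$. We do not improve the upper bound $153$ for the round $\bbS^{15}$.

\subsection{Organisation}
Section~\ref{sec:pre} collects the test sections used later. Section~\ref{sec:spec} computes the spectra of the Hopf fibrations. Section~\ref{sec:rigid} proves the rigidity theorem, and Section~\ref{sec:example} constructs the maps of index $m+2$.

\section{Jacobi form of a map into a sphere}\label{sec:pre}
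Integrals are taken with respect to the Riemannian probability measure, and $\|\cdot\|$ is the $L^2$-norm. Constant rescalings of either metric do not change the index. Let $\bbS^k\subset\R^{k+1}$ be the unit sphere, $k\ge3$, and write $u_w=\langle u,w\rangle$. A map $u\in H^1(M,\bbS^k)$ is weakly harmonic if $\Delta u+|du|^2u=0$ weakly. Its Jacobi form, on bounded $H^1$ sections $Z\perp u$, is
\[
Q_u(Z)=\int|dZ|^2-|du|^2|Z|^2 .
\]
Testing the equation with $AZ$ gives $Q_u(Au,Z)=0$ for each skew-symmetric matrix $A$.

Put $Y_w=w-u_wu$, and let $\sum_w$ denote summation over an orthonormal basis of $\R^{k+1}$. Since $\sum_w|Y_w|^2=k$ and $\sum_w|dY_w|^2=2|du|^2$, we have the classical formula (see \cite{Leung})
\begin{equation}\label{eq:trace}
\sum_wQ_u(fY_w)=\int k|df|^2-(k-2)f^2|du|^2,\qquad f\in H^1\cap L^\infty.
\end{equation}
If $u$ is smooth and $M=\bbS^m$ is round, with position vector $z$, the Jacobi operator acts on the sections $du(\nabla z_v)$, $v\in\R^{m+1}$, as multiplication by $2-m$ \cite{ES95}. The following correction of $Y_w$ is due to Li \cite[Section~2]{Li}.

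\begin{lemma}\label{lem:Li}
Let $u:\bbS^n\to\bbS^k$ be nonconstant and weakly harmonic. Put $a=\int u$, $Z_w=Y_w-(u_aw-u_wa)$ and $\mu=(k-2)n/k$. Then the $Z_w$ do not all vanish, and
\[
\sum_w\bigl(Q_u(Z_w)+\mu\|Z_w\|^2\bigr)\le0 .
\]
Equality forces $u$ to be the restriction of a linear isometry.
\end{lemma}
\begin{proof}
The correction term has the form $Au$ with $A$ skew. So $\sum_wQ_u(Z_w)=-(k-2)\|du\|^2<0$ by \eqref{eq:trace}. Next,
\[
\sum_w|Z_w|^2=k-2ku_a+(k-1)u_a^2+|a|^2\le k-2ku_a+k|a|^2 .
\]
Integrating and using the Poincar\'e inequality gives $\sum_w\|Z_w\|^2\le k(1-|a|^2)\le\frac kn\|du\|^2$. In the case of equality $u$ is affine and $u_a^2=|a|^2$. As $u$ is nonconstant, $a=0$.
\end{proof}

\section{Jacobi spectra for all invariant metrics}\label{sec:spec}
\subsection{The quaternionic Hopf fibrations}
Let $G=\Sp(n+1)$ and $K=\Sp(n)\times\Sp(1)$. Up to isometry and scale, the $G$-invariant metrics on $\bbS^{4n+3}$ are $g_{\mathbf t}=g_H+\sum_{i=1}^3t_i\eta_i^2$, where $t_i>0$ and the $\eta_i$ are dual to the round unit Hopf fields $\xi_i$ \cite{Ziller}. The Hopf map $\phi$ onto $\HP^n$ is then a Riemannian submersion with totally geodesic fibres. Set
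\[
\sigma_i=t_i^{-1},\qquad\sigma=\sigma_1+\sigma_2+\sigma_3,\qquad
\varsigma=\Bigl(\sum_i\sigma_i^2-\sum_{i<j}\sigma_i\sigma_j\Bigr)^{1/2}.
\]
Let $E=\mathbb C^{2n}$ be the standard $\Sp(n)$-module and $(S^r,\pi_r)$ the irreducible $\Sp(1)$-module of dimension $r+1$. Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$.

We use Lara's formula \cite[Theorem~2.2]{Lara}, recalled in \cite[Section~2]{LL}. The complexified sections of $\phi^*T\HP^n$ split into $G\times\Sp(1)$-blocks $V_\lambda\otimes S^s$. There is one block for each occurrence of $E\boxtimes S^r$ in $V_\lambda|_K$ and each $s=r\pm1\ge0$. When all $t_i=t$, the eigenvalue on this block is $2B+s(s+2)/t$, where
\begin{equation}\label{eq:B}
2B=c_G(\lambda)-c_K(E\boxtimes S^r)+c_K(E\boxtimes S^1)-c_G(\mathfrak g).
\end{equation}
The Casimir constants are $c_G(\lambda)=2\sum_i\lambda_i(\lambda_i+2n+4-2i)$ and $c_K(E\boxtimes S^r)=4n+2+2r(r+2)$. Complex dimensions of blocks are real multiplicities.

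\begin{theorem}\label{thm:H}
For all $n\ge1$ and $t_1,t_2,t_3>0$, the Jacobi spectrum of $\phi:(\bbS^{4n+3},g_{\mathbf t})\to\HP^n$ consists of the following eigenvalues and of strictly positive ones:
\[
\begin{array}{l|l}
\text{Eigenvalue}&\text{Multiplicity}\\\hline
0&(n+1)(2n+3)\\
-8&n(2n+3)\\
4(\sigma-\sigma_i)-8,\quad i=1,2,3&n(2n+3)\text{ each}\\
\sigma-4(n+1)&4(n+1)\\
\sigma-4,\quad5\sigma\pm4\varsigma-4\quad(\text{only if }n=1)&32\text{ each}.
\end{array}
\]
The index and nullity are the total multiplicities of the negative and of the zero entries.
\end{theorem}
\begin{proof}
The volume form changes with $\mathbf t$ only by a constant factor. Thus $\mathbf t$ enters the Jacobi operator only through $-\sum\sigma_i\nabla_{\xi_i}^2$. The pullback connection is trivial along the fibres, so $\nabla_{\xi_i}$ generates the $\Sp(1)$-action. The operator on a block is therefore $2B+D_s$, where
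\[
D_s=-\sigma_1\,d\pi_s(\mathbf i)^2-\sigma_2\,d\pi_s(\mathbf j)^2-\sigma_3\,d\pi_s(\mathbf k)^2 .
\]
We have $D_0=0$ and $D_s>0$ for $s\ge1$. Moreover $D_1=\sigma$, and $D_2$ has eigenvalues $4(\sigma-\sigma_i)$. In a weight basis, $D_3$ consists of two copies of
\[
\begin{pmatrix}3\sigma_1+3\sigma_2+9\sigma_3&2\sqrt3(\sigma_1-\sigma_2)\\2\sqrt3(\sigma_1-\sigma_2)&7\sigma_1+7\sigma_2+\sigma_3\end{pmatrix},
\]
whose eigenvalues are $5\sigma\pm4\varsigma$.

The branching rule of \cite{WY} states that the $\Sp(n)$-type $\nu$ occurs in $V_\lambda$ exactly when $\lambda_i\ge\nu_i\ge\lambda_{i+2}$ for all $i$, with $\lambda_{n+2}=0$. Its multiplicity space is then $\bigotimes_iS^{x_i-y_i}$, where $x_1\ge y_1\ge x_2\ge\cdots$ lists the entries of $\lambda$ and $\nu$ and one zero. For $E$ this gives $\lambda=(b+x,b,c,0,\dots)\ne0$ with $c\le1$. With $\beta=2b(b+x+2n+1)$, the possible $r$ and the values \eqref{eq:B} are
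\[
\begin{array}{l|c|l}
c=0,\ b\ge1&r=x+1&B=\beta+(2n-2)x-4n-8\\
c=0,\ x\ge1&r=x-1&B=\beta+(2n+2)x-4n-4\\
c=1,\ b\ge1,\ n\ge2&r=x&B=\beta+2nx-2n-6.
\end{array}
\]
In the third row $B\ge2n-2>0$. In the first, $B>0$ for $b\ge2$, and $B=2nx-4$ for $b=1$. In the second, $B>0$ for $b\ge1$, and $B=(2n+2)(x-2)$ for $b=0$.

Hence $B<0$ only for $\lambda=(1,1)$ with $r=1$, for $\lambda=(1)$ with $r=0$ and, if $n=1$, for $\lambda=(2,1)$ with $r=2$. These modules have dimensions $n(2n+3)$, $2n+2$ and $16$. The only block with $B=s=0$ belongs to the adjoint module $\lambda=(2)$. This gives the table.
\end{proof}

\subsection{The octonionic Hopf fibration}
Up to scale, the $\mathrm{Spin}(9)$-invariant metrics on $\bbS^{15}$ are the $g_t$, $t>0$ \cite{Ziller}.

\begin{theorem}\label{thm:O}
For every $t>0$, the Jacobi spectrum of $\phi:(\bbS^{15},g_t)\to\bbS^8$ consists of the following eigenvalues and of strictly positive ones:
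\[
\begin{array}{c|ccccccc}
\text{Eigenvalue}&0&-24&\frac7t-20&\frac7t-16&\frac{16}t-16&\frac{16}t-8&\frac{27}t-8\\\hline
\text{Multiplicity}&36&9&16&128&84&1050&768 .
\end{array}
\]
In particular the index is $237$ for $1<t\le2$, $1287$ for $2<t\le27/8$, and $2055$ for $t>27/8$.
\end{theorem}
\begin{proof}
The spectral decomposition in \cite[Section~3.3]{LL} does not use $t\le1$. It gives eigenvalues $4B+\ell(\ell+6)/t$ of multiplicity $\dim V_\lambda$, with $B>0$ outside the following families, in which $s=\ell/2$:
\[
\begin{array}{c|cccc}
\lambda&(s+1,s,s,s)&(s+1,s+1,s,s)&(s,s,s,s)&(s,s,s,s-1)\\\hline
\text{Range}&\ell\ge0&\ell\ge0&\ell\ge1&\ell\ge2\\
B&2\ell-6&3\ell&3\ell-8&2\ell-8 .
\end{array}
\]
The only block with $B=\ell=0$ is the adjoint one. Those with $B<0$ are $\ell=0,1,2$ in the first family, $\ell=1,2$ in the third and $\ell=2,3$ in the fourth. Weyl's formula gives their dimensions as $9,128,924$; $16,126$; and $84,768$.
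\end{proof}

\section{Rigidity of the Hopf fibrations under fibre collapse}\label{sec:rigid}
Let $k\in\{4,8\}$ and $0<t\le1$. In this section $M=\bbS^{2k-1}$ carries the metric $4g_t$, so that $\phi$ is a Riemannian submersion onto the unit sphere $\bbS^k$. Its fibres are totally geodesic round spheres of radius $2\sqrt t$. The probability measure on $M$ does not depend on $t$, and neither do the constants $C$. Functions on $\bbS^k$ are identified with their pullbacks, which we call basic.

\subsection{Variations along horizontal fields}
Write $du=d_Hu+d_Vu$, and let $\bar f$ be the fibrewise mean of $f$. Horizontal transport maps fibres isometrically, so averaging commutes with horizontal lifts of vector fields. Thus
\begin{equation}\label{eq:avg}
d\bar f=\overline{d_Hf},\qquad\|f-\bar f\|^2\le2t\|d_Vf\|^2 ,
\end{equation}
the second relation being the Poincar\'e inequality on the fibres.

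The inverse metric is $\gamma_t=\gamma_H+t^{-1}\gamma_V$, with $\gamma_H,\gamma_V$ independent of $t$. Let $X$ be the horizontal lift of a field $\check X$ on $\bbS^k$, and let $\gamma$ be the inverse metric of $\bbS^k$. Then
\begin{equation}\label{eq:Lie}
\dv X=\dv\check X,\qquad\cL_X\gamma_V=0,\qquad\cL_X\gamma_H=(\cL_{\check X}\gamma)^H+C_X .
\end{equation}
Here $(\cdot)^H$ is the horizontal lift. The tensor $C_X$ comes from the vertical part of the bracket of horizontal fields. It is independent of $t$, has only mixed components, and satisfies $|C_X|\le C\sqrt t\,|\check X|$.

Let $T_u$ be the pullback by $u$ of the target metric. For a symmetric contravariant tensor $B$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int B^{ab}\langle\partial_au,\nabla_b\,du(X)\rangle=\frac12\int B\cdot\cL_XT_u=-\frac12\int T_u\cdot\bigl(\cL_XB+(\dv X)B\bigr).
\end{equation}
So the first variation of the energy along the flow of $X$ is $\frac12\int T_u\cdot B_X$, where $B_X=-\cL_X\gamma_t-(\dv X)\gamma_t$. If $u$ is harmonic, this vanishes, and differentiating it in the direction of a section $Z$ gives the mixed second variation:
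\begin{equation}\label{eq:inner}
\int T_u\cdot B_X=0,\qquad Q_u(du(X),Z)=\int B_X^{ab}\langle\partial_au,\nabla_bZ\rangle .
\end{equation}
The usual monotonicity formula now holds with the exponent of the base. Put $e_u(p,\rho)=\int_{\phi^{-1}(B_\rho(p))}|du|^2$.

\begin{lemma}\label{lem:mono}
If $u$ is harmonic, then $\rho^{2-k}e_u(p,\rho)\le CR^{2-k}e_u(p,R)$ for $0<\rho\le R\le1$.
\end{lemma}
\begin{proof}
Let $r$ be the distance from $p$. Take $\check X=\chi(r)r\nabla r$, with $\chi\ge0$ nonincreasing and supported in $[0,1]$. By \eqref{eq:Lie} and \eqref{eq:inner},
\[
0=\int2r\chi'|\partial_ru|^2+2\chi|d_Hu|^2-(r\chi'+k\chi)|du|^2+O(r)\chi|du|^2 .
\]
Hence $-\int r\chi'|du|^2\ge\int(k-2-Cr)\chi|du|^2$. Letting $\chi$ tend to the indicator of $[0,\rho]$, we get $\rho\,\partial_\rho e_u\ge(k-2-C\rho)e_u$, which we integrate.
\end{proof}

\subsection{Weakly harmonic self-maps of the base}
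The limit maps below may be singular, so we need an index that does not involve their second derivatives. Let $\mathcal F$ be the space of smooth maps $F:\bbS^k\times\bbS^k\to\R^{k+1}$ with $F(z,y)\perp y$. For a weakly harmonic $\psi:\bbS^k\to\bbS^k$, put $Z_F=F(\cdot,\psi)$ and $V_v=d\psi(\nabla z_v)\in L^2$. Let $I(\psi)$ be the index of the quadratic form
\[
\mathbf Q_\psi(v,F)=Q_\psi(Z_F)+(k-2)\bigl(\|Z_F\|^2-\|V_v+Z_F\|^2\bigr)
\]
on $\R^{k+1}\times\mathcal F$. For smooth $\psi$ this form equals $Q_\psi(V_v+Z_F)$, so $I(\psi)\le\Ind(\psi)$.

\begin{proposition}\label{prop:base}
If $I(\psi)\le k+1$, then $\psi$ is constant or an isometry.
\end{proposition}
\begin{proof}
Suppose $\psi$ is nonconstant. Let $d$ be the dimension of $\mathcal K=\{V_v\}$, and let $P$ be the $L^2$-projection onto $\mathcal K$. Then
\[
\mathbf Q_\psi=-(k-2)\|V_v+PZ_F\|^2+\widetilde Q(Z_F),\qquad\widetilde Q(Z)=Q_\psi(Z)+(k-2)\|PZ\|^2 .
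\]
Therefore $\widetilde Q$ has index at most $k+1-d$ on $\mathcal F$. If $d=k+1$, then $Q_\psi(Z_F)+(k-2)\|Z_F\|^2\ge0$ for all $F$. Lemma~\ref{lem:Li} with $n=k$ shows that $\psi$ is an isometry.

Assume $d\le k$. The section $V_v$ is the derivative in the direction $v$ of the $0$-homogeneous extension of $\psi$. So in suitable coordinates $(x,y)\in\R^d\times\R^{k+1-d}$ we have $\psi=\psi_0(x/r)$, where $r=|x|$. Since $\psi$ is nonconstant and in $H^1$, we have $d\ge3$. The map $\psi_0:\bbS^{d-1}\to\bbS^k$ is weakly harmonic. Lemma~\ref{lem:Li} gives a multiple $Z$ of some $Z_w$ with $\|Z\|=1$ and $Q_{\psi_0}(Z)\le-\mu$, where $\mu=(k-2)(d-1)/k$. For smooth $f=f(y)$ vanishing near $r=0$, the section $fZ$ has the form $Z_F$, and
\begin{equation}\label{eq:cone}
Q_\psi(fZ)\le\int|df|^2-\mu r^{-2}f^2 .
\end{equation}

If $d\in\{3,4\}$, then $\mu\ge(d-1)/2>(d-2)^2/4$. The last number is the sharp Hardy constant in codimension $d$, so the right side of \eqref{eq:cone} has infinite index. As $P$ has finite rank, so has $\widetilde Q$ infinite index, a contradiction.

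If $d\ge5$, then $r^{-4}$ is integrable. Consider $f=f_0+f_1$ with $f_0=c_0/r$ and $f_1=\langle c,y\rangle/r$. These are limits of admissible functions in the norm $(\int|df|^2+r^{-2}f^2)^{1/2}$. On $\R^{k+1}$ both satisfy $-\Delta f_i=(d-3)r^{-2}f_i$, and they are homogeneous of degrees $-1$ and $0$. On $\bbS^k$ this gives
\[
\int|df|^2-(d-3)r^{-2}f^2=-(k-2)\int f_0^2 .
\]
Elements of $\mathcal K$ are even in $y$, so $P(f_1Z)=0$ and $\|P(fZ)\|^2\le\int f_0^2$. Hence
\[
\widetilde Q(fZ)\le-(\mu-d+3)\int r^{-2}f^2,\qquad\mu-d+3=2-\frac{2(d-1)}k>0 .
\]
Thus $\widetilde Q$ has index at least $k+2-d$, again a contradiction.
\end{proof}

\subsection{Collapsing sequences of bounded index}
On a fixed domain, compactness of stable maps and of maps of bounded index is known; see \cite{HW,KS}. We need a version for collapsing domains.

\begin{proposition}\label{prop:limit}
Let $t_j\to0$, and let $u_j:(M,4g_{t_j})\to\bbS^k$ be smooth harmonic maps with $\Ind(u_j)\le N$. Along a subsequence, there is a stationary harmonic map $\psi:\bbS^k\to\bbS^k$ with
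\[
\|u_j-\psi\|+\|d(u_j-\psi)\|\to0 .
\]
Both $I(\psi)$ and the index of $Q_\psi$ are at most $N$.
\end{proposition}
\begin{proof}
\emph{Energy bound.} Suppose $\|du_j\|\to\infty$. The measures $|du_j|^2/\|du_j\|^2$, pushed forward to $\bbS^k$, subconverge to a probability measure $\nu$. It has no atoms, by Lemma~\ref{lem:mono}. Choose $N+1$ smooth basic functions $f$ with disjoint supports and $\int f^2d\nu>0$. For large $j$, each gives a negative direction by \eqref{eq:trace}, which is impossible.

So the energy is bounded. By \eqref{eq:avg} we may assume that $\bar u_j\rightharpoonup\psi$ in $H^1(\bbS^k)$ and $u_j\to\psi$ in $L^2(M)$. In particular $|\psi|=1$.

\emph{Strong convergence.} Fix a countable base of balls in $\bbS^k$. After a diagonal argument, over each ball $u_j$ is either stable for all large $j$ or unstable for all large $j$. The set $\Sigma$ of points lying in no stable ball has at most $N$ elements.

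Let $0\le\eta\le1$ be a smooth basic function supported over a stable ball. Write $u=u_j$, $h=u-\psi$ and $\varrho=|h|$. By \eqref{eq:avg}, $\int\eta^2\langle d\psi,dh\rangle\to0$. Test the equation with $\eta^2h$, using $\langle u,h\rangle=\varrho^2/2$. Then apply stability and \eqref{eq:trace} with $f=\eta\varrho$, using $(k-2)/k\ge1/2$. This gives
\begin{equation}\label{eq:strong}
\int\eta^2|dh|^2=\frac12\int\eta^2\varrho^2|du|^2+o(1)\le\int\eta^2|d\varrho|^2+o(1).
\end{equation}
Always $|d\varrho|\le|dh|$. Also, the components of $h$ orthogonal to $u$ and to $\psi$ both have length $\varrho(1-\varrho^2/4)^{1/2}$. So on $A_j=\{\varrho>\epsilon\}$,
\[
|d\varrho|\le(1-\epsilon^2/4)^{1/2}(|du|+|d\psi|)\le(1-\epsilon^2/4)^{1/2}(|dh|+2|d\psi|).
\]
The measure of $A_j$ tends to zero, so $\int_{A_j}|d\psi|^2\to0$. Now \eqref{eq:strong} forces $\int_{A_j}\eta^2|dh|^2\to0$, and hence $\int_{A_j}\eta^2|du|^2\to0$. The equality in \eqref{eq:strong} then yields $\limsup\int\eta^2|dh|^2\le C\epsilon^2$, for every $\epsilon>0$.

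By Lemma~\ref{lem:mono}, the energy over a small neighbourhood of $\Sigma$ is uniformly small. Thus $\|dh\|\to0$, and in particular $\|d_Vu_j\|\to0$. The harmonic map equation with basic test functions, and the first identity in \eqref{eq:inner}, pass to the limit. So $\psi$ is stationary harmonic.

\emph{Index.} Put $Z_{j,F}=F(\phi,u_j)$. Strong convergence gives $Q_{u_j}(Z_{j,F})\to Q_\psi(Z_F)$. The sections $Z_F$ are dense, for $Q_\psi$, among bounded $H^1$ sections: approximate a section boundedly by smooth $\R^{k+1}$-valued maps and project. So $Q_\psi$ has index at most $N$.

Let $X_v$ be the horizontal lift of $\nabla z_v$, and put $V_{j,v}=du_j(X_v)$. Then $V_{j,v}\to V_v$ in $L^2$. By \eqref{eq:Lie},
\[
B_{X_v}=(k-2)z_v\gamma_t+R_v,\qquad R_v=2z_vt^{-1}\gamma_V-C_{X_v}.
\]
Since $u_j$ is harmonic, \eqref{eq:inner} becomes
\[
Q_{u_j}(V_{j,v},Z)=-(k-2)\int\langle V_{j,v},Z\rangle+\int R_v^{ab}\langle\partial_au_j,\nabla_bZ\rangle .
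\]
For $Z=Z_{j,F}$, the last term is at most $C(\|d_Vu_j\|+\sqrt{t_j}\,\|du_j\|)\|\nabla Z\|$, which tends to zero.

For $Z=V_{j,v}$ we use \eqref{eq:ibp}. The flow of $X_v$ preserves the fibres and $\gamma_V$. So $\cL_{X_v}R_v+(\dv X_v)R_v$ is a bounded function times $t^{-1}\gamma_V$, plus a fixed tensor with no purely horizontal component. The latter has norm $O(\sqrt t)$. The last term is then at most $C(\|d_Vu_j\|^2+\sqrt{t_j}\,\|du_j\|^2)$, which also tends to zero.

Therefore $Q_{u_j}(V_{j,v}+Z_{j,F})\to\mathbf Q_\psi(v,F)$ for all $(v,F)$, and $I(\psi)\le N$.
\end{proof}

\begin{lemma}\label{lem:basic}
If the limit $\psi$ in Proposition~\ref{prop:limit} is smooth, then $u_j$ is basic for all large $j$.
\end{lemma}
\begin{proof}
For fixed $R$, strong convergence gives $\sup_pe_{u_j}(p,R)\le CR^k+o(1)$. Apply Lemma~\ref{lem:mono} and let $R\to0$. We find
\[
\sup_p\,t_j^{1-k/2}e_{u_j}(p,\sqrt{t_j})\to0 .
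\]
Up to a constant, this quantity bounds the Riemannian energy of $u_j$ on every unit ball of the metric $4t_j^{-1}g_{t_j}$. These homogeneous metrics have uniformly bounded geometry, since they converge to the product of $\R^k$ with a round sphere. Schoen's $\epsilon$-regularity theorem \cite{Schoen} says that a smooth harmonic map with small energy on such a ball has $|du|^2$ bounded, on the half ball, by a constant times that energy. Hence $\Lambda=\sup|du_j|$ satisfies $t_j\Lambda^2\to0$.

Write $u=u_j$ and $h=u-\bar u$. The equation and \eqref{eq:avg} give
\begin{align*}
\|dh\|^2=\int|du|^2\langle u,h\rangle
&=\int|du|^2|h|^2+\int\bigl(|du|^2-|d\bar u|^2\bigr)\langle\bar u,h\rangle\\
&\le\Lambda^2\|h\|^2+2\Lambda\|dh\|\|h\|\le\bigl(2t_j\Lambda^2+2\sqrt{2t_j}\,\Lambda\bigr)\|dh\|^2 .
\end{align*}
So $h=0$ for large $j$.
\end{proof}

\begin{theorem}\label{thm:rigid}
\begin{enumerate}
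\item Let $k\in\{4,8\}$. There is $t_0>0$ such that, for $0<t\le t_0$, every nonconstant smooth harmonic map $u:(\bbS^{2k-1},g_t)\to\bbS^k$ has $\Ind(u)\ge k+1$. Equality holds if and only if $u=A\circ\phi$ with $A\in\mathrm O(k+1)$.
\item For each $N$ there is $t_N>0$ such that, for $0<t\le t_N$, every smooth harmonic map $(\bbS^7,g_t)\to\bbS^4$ of index at most $N$ is the Hopf map followed by a harmonic self-map of $\bbS^4$.
\end{enumerate}
\end{theorem}
\begin{proof}
A basic map $u=\psi\circ\phi$ is harmonic exactly when $\psi$ is. Pulling back sections shows that $\Ind(\psi)\le\Ind(u)$.

(1) By Theorems~\ref{thm:H} and~\ref{thm:O}, $A\circ\phi$ has index $k+1$ for $t\le7/20$. If the statement fails, there are $t_j\to0$ and nonconstant harmonic maps $u_j$ of index at most $k+1$ that are not of this form. By Propositions~\ref{prop:limit} and~\ref{prop:base}, a subsequence converges to a constant or to an isometry. Lemma~\ref{lem:basic} gives $u_j=\psi_j\circ\phi$ for large $j$. Then $I(\psi_j)\le k+1$, so $\psi_j$ is an isometry by Proposition~\ref{prop:base}. This is a contradiction.

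(2) Otherwise there is a collapsing sequence of nonbasic harmonic maps of index at most $N$. Its limit $\psi$ is stationary and of finite index. So $\psi$ is stable on a punctured ball about each point, since otherwise there would be infinitely many negative directions with disjoint supports. Points have zero capacity, so $\psi$ is stable on the whole ball. Stable stationary harmonic maps from a $4$-manifold to $\bbS^4$ are smooth \cite{LW}; see also \cite[Theorem~1.1]{Li}. This contradicts Lemma~\ref{lem:basic}.
\end{proof}

\section{A harmonic map of index $m+2$ from the round sphere}\label{sec:example}
Let $m=4+q$ with $q\ge1$. Write the points of the round $\bbS^m$ as $(x,y)=(\sin s\,\omega,\cos s\,\theta)$, with $\omega\in\bbS^3$, $\theta\in\bbS^q$ and $0\le s\le\pi/2$. The map
\begin{equation}\label{eq:ansatz}
u=(\sin\alpha(s)\,\omega,\ \cos\alpha(s))\in\bbS^4
\end{equation}
is harmonic on $0<s<\pi/2$ exactly when
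\begin{equation}\label{eq:ode}
(J\alpha')'=3J\,\frac{\sin\alpha\cos\alpha}{\sin^2s},\qquad J=\sin^3s\cos^qs .
\end{equation}
This is a degenerate case of the Hopf construction \cite{ER}. For $q=0$ the equation was solved by shooting in \cite{BC} and by Morse theory in \cite{CW}, where the equivariant index is also studied. Our existence proof is of the first kind. What is new here is the index under all variations.

\subsection{The profile}
\begin{lemma}\label{lem:ode}
There is a smooth harmonic map \eqref{eq:ansatz} with $\alpha(0)=0$, $\alpha'>0$ on $[0,\pi/2)$ and $\pi/2<\alpha(\pi/2)<\pi$. It satisfies
\begin{equation}\label{eq:pend}
\sin^2s\,\alpha'^2\le3\sin^2\alpha .
\end{equation}
\end{lemma}
\begin{proof}
For $\kappa>0$, let $\alpha$ be the solution on $[0,\pi/2)$ that is regular at $0$, with $\alpha(0)=0$ and $\alpha'(0)=\kappa$. While $\alpha<\pi/2$, the function $J\alpha'$ increases. As $1/J$ is not integrable at $\pi/2$, the solution crosses $\pi/2$ with positive derivative.

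Let $\mathcal A$ be the set of $\kappa$ for which $\alpha$ reaches $\pi$ before $\alpha'$ vanishes. Let $\mathcal B$ be the set for which $\alpha'$ vanishes before $\alpha$ reaches $\pi$. The two events cannot coincide, by uniqueness. In the second case $\alpha''<0$ at the first zero of $\alpha'$. So $\mathcal A$ and $\mathcal B$ are open and disjoint.

If $\kappa\notin\mathcal A\cup\mathcal B$, then $\alpha$ is increasing and bounded. The limit of $J\alpha'$ at $\pi/2$ must then be zero, and integrating \eqref{eq:ode} gives $\alpha'=O(\cos s)$. We also use
\[
\mathcal E=\sin^2s\,\alpha'^2-3\sin^2\alpha,\qquad\mathcal E'=2\sin^2s\,\alpha'^2\,(q\tan s-2\cot s).
\]

Fix a small $\epsilon>0$. For small $\kappa$, the solution is small on $[0,\pi/2-\epsilon]$. Before reaching $\pi/2$, it therefore has $\alpha'>1/\epsilon$ at some point of $(\pi/2-\epsilon,\pi/2)$. From there on $\mathcal E$ is positive and increasing. Thus $\alpha'$ neither vanishes nor tends to zero, and $\kappa\in\mathcal A$.

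As $\kappa\to\infty$, the function $\alpha(e^\tau/\kappa)$ converges locally in $C^1$ to the solution of $\ddot\alpha+2\dot\alpha=3\sin\alpha\cos\alpha$ that is asymptotic to $e^\tau$ at $-\infty$. Along it, $\dot\alpha^2-3\sin^2\alpha$ decreases from $0$. So it stays in $(0,\pi)$ and tends to $\pi/2$. This equilibrium is a focus, with exponents $-1\pm i\sqrt2$, so $\dot\alpha$ changes sign. Thus large $\kappa$ lie in $\mathcal B$.

By connectedness there is $\kappa\notin\mathcal A\cup\mathcal B$. The corresponding map is Lipschitz, and harmonic off two submanifolds of codimension at least two. It is therefore weakly harmonic and smooth. The function $\mathcal E$ first decreases and then increases, with $\mathcal E(0)=0$ and $\mathcal E(\pi/2)\le0$. This proves \eqref{eq:pend}, which in turn prevents $\alpha$ from reaching $\pi$, by Gronwall's inequality.
\end{proof}

\subsection{The index}
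\begin{theorem}\label{thm:example}
For every $m\ge5$, the harmonic map $u:\bbS^m\to\bbS^4$ of Lemma~\ref{lem:ode} has Morse index $m+2$.
\end{theorem}
\begin{proof}
Put $r=\sin s$ and $c=\cos\alpha$, so that $|du|^2=\alpha'^2+3(1-c^2)/r^2$. Let $s_1$ be the only zero of $c$. For a profile $b(s)$, set
\[
L(b)=\int_0^{\pi/2}\bigl(b'^2-|du|^2b^2\bigr)J\,ds .
\]
Each component of $u$ solves $\Delta u_w+|du|^2u_w=0$. Hence $\int|df|^2-|du|^2f^2\ge0$ for all $f\in H^1$ vanishing on its nodal set. Apply this to the component $c$ with $f=b$, and to the component $\sin\alpha\,\omega_1$ with $f=b\,\omega_1$. We obtain
\begin{equation}\label{eq:nodal}
L(b)\ge0\ \text{ if }b(s_1)=0,\qquad L(b)+3\int r^{-2}b^2J\,ds\ge0\ \text{ for all }b .
\end{equation}

Write a section as $Z=f\mathbf e+W$, where $\mathbf e=(c\,\omega,-\sin\alpha)$ and $W\in T_\omega\bbS^3$. For $\xi$ tangent to $\bbS^3$,
\[
\nabla_\xi Z=(\xi f-c\langle W,\xi\rangle)\mathbf e+\nabla_\xi W+cf\xi .
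\]
Below, $\nabla$ and $\dv$ are those of the unit $\bbS^3$, and $d_\theta$ is the differential on the unit $\bbS^q$. After an integration by parts on $\bbS^3$,
\begin{align*}
Q_u(Z)=\int\ &f_s^2+|W_s|^2-\alpha'^2|W|^2+\frac{|d_\theta Z|^2}{\cos^2s}\\
&+\frac1{r^2}\Bigl(|\nabla f|^2+|\nabla W|^2+4cf\dv W+(6c^2-3)f^2+(3c^2-2)|W|^2\Bigr).
\end{align*}

This form splits under the decomposition into spherical harmonics on $\bbS^q$ and $\bbS^3$ and the Hodge decomposition of $W$. A harmonic of degree $j$ on $\bbS^q$ adds the potential $j(j+q-1)/\cos^2s$. We consider all forms on their natural $H^1$ domains. As $j$ increases, the forms increase strictly and the domains do not grow.

If $f=0$ and $\dv W=0$, then $\int_{\bbS^3}|\nabla W|^2\ge2\int_{\bbS^3}|W|^2$. The potential is then at least $3r^{-2}-|du|^2$, and $Q_u\ge0$ by \eqref{eq:nodal}.

The remaining sectors are labelled by $(\ell,j)$. In them $f=a(s)\mathcal Y$ and $W=b(s)\nabla\mathcal Y/\sqrt\mu$, times a harmonic of degree $j$ in $\theta$. Here $\mathcal Y$ is a harmonic of degree $\ell$ on $\bbS^3$, $\mu=\ell(\ell+2)$, and $W$ is absent if $\ell=0$. We have $\dv W=-\sqrt\mu\,b\mathcal Y$ and $\int_{\bbS^3}|\nabla W|^2=(\mu-2)\int_{\bbS^3}|W|^2$. The form for $j=0$ is thus
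\[
Q_{\ell,0}=\int\Bigl[a'^2+b'^2-\alpha'^2b^2+\frac{(\mu-3+6c^2)a^2-4\sqrt\mu\,c\,ab+(\mu-4+3c^2)b^2}{r^2}\Bigr]J\,ds .
\]

\emph{The case $\ell\ge2$.} By \eqref{eq:pend}, the total coefficient of $b^2/r^2$ is at least $\mu-7+6c^2$. Since $\mu\ge8$,
\[
(\mu-3+6c^2)(\mu-7+6c^2)-4\mu c^2=(\mu-3)(\mu-7)+(8\mu-60)c^2+36c^4>0 .
\]
So these sectors are nonnegative for all $j$.

\emph{The case $\ell=1$.} Here $\mu=3$, and the form can be written as
\[
Q_{1,0}=L(b)+\int\Bigl[a'^2+\frac2{r^2}\bigl(\sqrt3\,ca-b\bigr)^2\Bigr]J\,ds .
\]
It is nonnegative on the hyperplane $b(s_1)=0$, so its index is at most one. The section $du(\nabla x_1)$ lies in this sector and has eigenvalue $2-m<0$. Hence the index is exactly one.

The Killing field $y_1\partial_{x_1}-x_1\partial_{y_1}$ gives the Jacobi field $\theta_1(\alpha'\omega_1\mathbf e+\sin\alpha\cot s\,\nabla\omega_1)$, which lies in the sector $(1,1)$. If $Q_{1,1}$ also had a negative direction, it would be nonpositive on a plane. Then $Q_{1,0}$ would be negative definite on that plane, which is impossible. So $Q_{1,j}\ge0$ for all $j\ge1$.

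\emph{The case $\ell=0$.} We have
\[
Q_{0,0}(a)=L(a)+\int\bigl(\alpha'^2+3r^{-2}c^2\bigr)a^2J\,ds ,
\]
so every $Q_{0,j}$ has index at most one, by \eqref{eq:nodal}. The section $du(\nabla y_1)$ lies in the sector $(0,1)$ and has eigenvalue $2-m<0$. Thus $Q_{0,0}$ and $Q_{0,1}$ have index one, and $2-m$ is the lowest eigenvalue of $Q_{0,1}$. For $j\ge2$, the potential exceeds that for $j=1$ by at least $(q+2)/\cos^2s\ge m-2$. Therefore $Q_{0,j}\ge0$.

The sectors $(0,0)$, $(0,1)$ and $(1,0)$ have multiplicities $1$, $q+1$ and $4$. The index is $q+6=m+2$.
\end{proof}

Together with El Soufi's bound \cite{ES95}, this gives the following.

\begin{corollary}
For $m\ge5$, the least Morse index of a nonconstant smooth harmonic map between the round spheres $\bbS^m\to\bbS^4$ is $m+1$ or $m+2$. For $m=7$ it is $8$ or $9$, and it is not attained by the Hopf map.
\end{corollary}

These maps omit a pole, so they are null-homotopic. They do not decide whether the round Hopf map has least index within its homotopy class.

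\end{document}
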